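\documentclass[preprint,notitlepage,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\mL}{m_L}
\newcommand{\mH}{m_H}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\allowdisplaybreaks

\begin{document}

\title{Conservative Scattering of Extremal Reissner-Nordstr\"om Black Holes Beyond the Moduli Space Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the conservative radial action of two like-charged extremal Reissner-Nordstr\"om black holes at first subleading order in the mass ratio (1SF), to all orders in $G$ and through next-to-leading order in the velocity. This order in velocity was previously known through $\OO(G^3)$. The multipole sum for the coupled graviton and photon fields can be done in closed form, and the answer is encoded in one rational function of the separation. It fixes the fourth post-Minkowskian angle for arbitrary masses to the same order in velocity, including the fifth post-Newtonian coefficient left open in [arXiv:2310.17731], and gives the shift of the capture threshold. We reproduce the known results through $\OO(G^3)$. At $\OO(G^4)$ the leading term in velocity departs from the Ferrell-Eardley metric.
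\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Analytic work on the relativistic two-body problem rests on three expansions, in the velocity (PN), in Newton's constant (PM), and in the mass ratio (self-force, or SF). In pure gravity the conservative PM dynamics is known at fourth order~\cite{Bern4,Dlapa4} and is now being computed at fifth~\cite{Driesse}. Each order requires one more loop. Black hole perturbation theory contains all orders in $G$, but it rarely yields closed expressions. A recent exception is the static 1SF potential of Schwarzschild black holes~\cite{Monteiro}.

Much less is known when the black holes are charged. The conservative dynamics in Einstein-Maxwell theory has been obtained at 2PN order~\cite{Gupta,Placidi}, and a Hamiltonian is available at 2PM order~\cite{Kraus}. The highest PM order reached, to our knowledge, is the 3PM radial action of Wilson-Gerow~\cite{WG}. It holds for arbitrary charges and was computed with the effective field theory for extreme mass ratios~\cite{EMR}.

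Extremal black holes with like charges are special because they can sit at rest at any separation~\cite{Majumdar,Papapetrou}. Their slow motion is described at leading order by geodesics on a moduli space~\cite{Manton,GR}, for which Ferrell and Eardley gave a two-body metric~\cite{FE}. Ref.~\cite{WG} combined that metric with the probe limit and the 3PM result to assemble the 5PN scattering angle. One number was left undetermined: the first velocity correction to the 1SF-4PM radial action. More recently Bhattacharyya \textit{et al.}~\cite{Axion} showed that the analogous metric for dilatonic black holes misses a 3PM term, and that at 4PM the answer is sensitive to the conditions imposed at each centre. They also computed axion exchange through 4PM. For Reissner-Nordstr\"om black holes they found no change at 3PM.

In this paper we compute the 1SF radial action of like-charged extremal black holes through next-to-leading order in velocity, at \textit{every} order in $G$. The result is \Eq{eq:main}. Its 4PM coefficient, in the normalization of Ref.~\cite{WG}, is
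\begin{equation}\label{eq:headline}
I_{1,4}=\frac{31\pi}{8}\,v+\left(\frac{69\pi}{16}-\frac{33\pi^3}{128}\right)v^3+\cdots .
\end{equation}
The second term is the missing number. The first replaces the value $33\pi v/8$ that follows from the Ferrell-Eardley metric. Compared with Ref.~\cite{WG} we give up general charges and velocities, and in exchange we pass from two loops to all loop orders.

We do not evaluate any Feynman integrals. We instead solve the Zerilli-Moncrief equations~\cite{Zerilli,Moncrief} at low frequency, as in the analytic approach to the gravitational self-force~\cite{BD,KOW}. At extremality the radial solutions are elementary. In addition, supersymmetry pairs multipoles whose $\ell$ differs by one~\cite{Onozawa}, so that all radiative modes are labelled by a single integer $j$. The summand is rational in $j$, and the sum follows from a few residues.

The plan is as follows. Section~\ref{sec:setup} fixes notation and treats the probe limit. In Sec.~\ref{sec:1SF} we construct the multipole sum, evaluate it, and check it against the 3PM result. Section~\ref{sec:consequences} extracts the 4PM angle and the capture threshold, and compares with the moduli space approximation. The algebra is given in three appendices.

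We use mostly-plus signature and Gaussian units with $c=1$. We set $G=1$ in derivations and restore it in observables. A prime denotes $\partial_\rho$, a dot denotes $d/dt$ along the orbit, and $[x^n]$ extracts a Taylor coefficient.

\section{Set-up and Background}\label{sec:setup}

We work with the action $(16\pi)^{-1}\int d^4x\sqrt{-g}\,(R-F_{\mu\nu}F^{\mu\nu})$. The heavy body is a non-spinning black hole whose mass and charge both equal $\mH$. The light body is a particle with action $-\mL\int(d\tau-A_\mu dx^\mu)$. Its finite size first matters at $\OO(\mL^3)$, which is beyond our order.

\subsection{The Radial Action in Powers of the Mass Ratio}

Let $\sigma$ be the relative boost factor at infinity, and define
\begin{equation}
\ve=\sigma-1,\qquad v=\sqrt{\sigma^2-1},\qquad \lambda=\mL/\mH .
\end{equation}
The total energy is given by $E^2=\mH^2+\mL^2+2\mH\mL\sigma$, and the angular momentum is $J=b\,\mH\mL v/E$. Following Ref.~\cite{WG} we write the radial action as
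\begin{equation}\label{eq:ir}
i_r=G\mH\mL\bigg[I_{0,1}\log b+\sum_{n\ge2}\Big(\frac{G\mH}{b}\Big)^{n-1}\sum_{k=0}^{n-1}\lambda^kI_{k,n}(\sigma)\bigg],
\end{equation}
where $k$ is the SF order and $n$ the PM order. The scattering angle is $\chi=-\partial i_r/\partial J$. The polynomial dependence on the masses~\cite{Damour} and the symmetry between the two bodies give $I_{k,n}=I_{n-1-k,n}$. The 4PM term is therefore determined by $I_{0,4}$ and $I_{1,4}$.

\subsection{0SF: Probe Motion}

In isotropic coordinates the background is
\begin{equation}
ds^2=-\psi^{-2}dt^2+\psi^2(d\rho^2+\rho^2d\Omega_2^2),\qquad A_t=\psi^{-1}-1,\qquad \psi=1+x,\qquad x=\frac{\mH}{\rho}.
\end{equation}
The areal radius is $r=\rho\psi$, the horizon is at $\rho=0$, and we write $f=\psi^{-2}$. For an equatorial orbit we use the shorthand
\begin{equation}
U=\dot\rho^2,\qquad \Theta=\rho^2\dot\phi^2,\qquad \Sigma=U+\Theta .
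\end{equation}
A static observer measures the velocities $V_r=\psi^2\dot\rho$ and $V_\perp=\psi^2\rho\dot\phi$, and the Lorentz factor $\gamma=(1-V^2)^{-1/2}$. Energy conservation reads $\gamma=1+\ve\psi$. The radial momentum per unit mass, $p_\rho=\gamma\psi^3\dot\rho$, then obeys
\begin{equation}\label{eq:probe}
p_\rho^2=P(x)-\frac{J^2}{\mL^2\rho^2},\qquad P=\bar P\equiv\ve\psi^3(2+\ve\psi).
\end{equation}

We will express the 1SF dynamics as a shift $P=\bar P+\lambda\,\delta P$. For any function $P(x)$ the angle is~\cite{KP,BCD}
\begin{equation}
\chi=\sum_{n\ge1}c_n\Big(\frac{G\mH\mL}{J}\Big)^n[x^n]P^{n/2},\qquad c_n=\frac{\sqrt\pi\,\Gamma(\frac{n+1}{2})}{\Gamma(\frac n2+1)} .
\end{equation}
Since $J/\mL=bv(1-\lambda\sigma+\cdots)$, for $n\geq2$ this gives
\begin{equation}\label{eq:In}
I_{0,n}=\frac{c_n[x^n]\bar P^{n/2}}{(n-1)v^{n-1}},\qquad
I_{1,n}=(n-1)\sigma I_{0,n}+\frac{n\,c_n[x^n]\big(\bar P^{n/2-1}\delta P\big)}{2(n-1)v^{n-1}} .
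\end{equation}

\section{1SF: All Orders in $G$}\label{sec:1SF}

\subsection{The Effective Action as a Multipole Sum}\label{sec:rules}

The light body couples to a perturbation $(h_{\mu\nu},a_\mu)$ of the metric and gauge field through
\begin{equation}\label{eq:S}
\mathcal S[h,a]=\mL\int d\tau\left(\tfrac12h_{\mu\nu}u^\mu u^\nu+a_\mu u^\mu\right).
\end{equation}
At fixed $E$ and $J$, the 1SF change in the radial action is the self-interaction evaluated on the probe orbit~\cite{EMR,GLP},
\begin{equation}\label{eq:Fokker}
\delta i_r=\tfrac12\mathcal S[h,a]\equiv\int dt\,\cL,\qquad \cL=\frac{\mL^2}{2\rho}\,\cF .
\end{equation}
Here $(h,a)$ is the time-symmetric field of the light body with its singular part removed. We solve for this field on the black hole exterior, in the centre-of-mass frame. The recoil and the polarizability of the heavy body are then part of the solution. Three observations simplify the calculation.

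First, a gauge transformation changes $\cL$ by a total derivative. Each total derivative dropped below is the derivative of a scalar that grows at most linearly with $\rho$ and depends on $J$ only through $J^2/\rho^2$. Its boundary values are independent of $J$ and do not affect the angle. We write $\simeq$ for equality up to such terms.

Second, no subtraction is needed. At a small distance $d$ from a particle of mass $m$ and charge $q$, the Lorenz-gauge singular field contributes $(m-q)/d$ to the bracket in \Eq{eq:S}. Its subleading terms, including those which mix gravitons and photons, are odd under reversal of the displacement and drop out of a multipole sum~\cite{LFW,ZP}. For $q=m$ nothing remains to be subtracted.

Third, we only need homogeneous solutions. Outside the source, each radiative multipole is an outgoing wave up to gauge. Its amplitude is $\mathcal S$ evaluated on the solution regular at the horizon, divided by the symplectic product of the two solutions~\cite{Galtsov}. We will find that to our order the Green's function is polynomial in the frequency, so the field at time $t$ depends only on the source at time $t$. The exterior form then holds all the way down to the instantaneous radius of the particle (compare Ref.~\cite{BOS}). Lorenz-gauge multipoles are continuous at the particle. We may therefore evaluate \Eq{eq:Fokker} as a limit from outside, in any convenient gauge.

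\subsection{Perturbations of the Extremal Black Hole}

For each parity there are two radiative modes when $\ell\ge2$ and one when $\ell=1$. The remaining perturbations are changes of mass, charge and angular momentum, or pure gauge~\cite{Zerilli,Moncrief}. We write $L=\ell(\ell+1)$.

The non-radiative modes can be treated exactly. Inside the orbit they vanish, since the heavy black hole keeps its mass, its charge and its zero spin. Outside, Birkhoff's theorem gives a Reissner-Nordstr\"om solution with the mass raised by $\mL\sigma$ and the charge by $\mL$. The odd dipole gives the linearized Kerr-Newman solution. On the equator these are
\begin{equation}
\delta f=-\frac{2\mL\sigma}{r}+\frac{2\mH\mL}{r^2},\qquad a_t=-\frac{\mL}{r},\qquad h_{t\phi}=-\frac{J(2r-\mH)}{r^2},\qquad a_\phi=\frac Jr ,
\end{equation}
with $h_{tt}=-\delta f$ and $h_{\rho\rho}=-\delta f/f^2$. The Kerr-Newman solution has zero symplectic product with the horizon-regular radiative dipole, as one sees by evaluating the product at the horizon. Their contributions therefore add. The non-radiative even dipole is pure gauge and does not contribute. Using $J=\mL r\gamma V_\perp$ we find
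\begin{align}\label{eq:low}
\cF_{\rm low}&=\frac{\gamma^2(1+V_r^2)-1}{\psi}+\frac{\gamma V_\perp^2}{\psi^2}\,(1-\gamma-\gamma\psi)\nonumber\\
&=2\psi^3U+\Sigma\left[2\psi^7\Sigma-(2\psi^7+\tfrac12\psi^6)\Theta\right]+\OO(v^6).
\end{align}

We label the radiative modes by an integer $j$, with
\begin{equation}
|j|\ge2,\qquad L=j(j+1)\ \ \text{(odd parity)},\qquad L=j(j-1)\ \ \text{(even parity)} .
\end{equation}
This lists each of them exactly once. Let $Y$ be a spherical harmonic with azimuthal number $\mu$, let $X_A=\epsilon_A{}^B\partial_BY$, and take the time dependence to be $e^{-i\omega t}$. The odd modes are
\begin{equation}\label{eq:odd}
h_{tA}=f\,\Xi'X_A,\qquad h_{\rho A}=f^{-1}\partial_t\Xi\,X_A,\qquad a_A=\frac{j-1}{2r}\,\Xi X_A ,
\end{equation}
where $\Phi=\Xi/r$ satisfies
\begin{equation}\label{eq:master}
f(f\Phi')'+\omega^2\Phi=\frac{f}{r^2}\left[j(j+1)-\frac{2(j+2)\mH}{r}+\frac{4\mH^2}{r^2}\right]\Phi .
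\end{equation}
The even modes are
\begin{align}\label{eq:even}
h_{\mu\nu}dx^\mu dx^\nu&=Y\Big[\frac{2(\kappa+\psi k)}{\psi}\big(f\,dt^2+f^{-1}d\rho^2\big)+8\psi\,\partial_tw\,dt\,d\rho+\frac{2\kappa}{\psi}r^2d\Omega_2^2\Big],\nonumber\\
a_\mu dx^\mu&=Y\big[f\xi'dt+f^{-1}\partial_t\xi\,d\rho\big],\nonumber\\
\kappa&=-j\xi/\rho-2\zeta,\qquad w=-\xi-r\zeta,\qquad k=\psi\beta-(j-1)\zeta .
\end{align}
With $\Lambda=j+1+(j-1)x$, the three radial functions obey
\begin{gather}
\xi'=\frac{j\xi}{\rho}+\Lambda\zeta,\qquad \beta'=-\frac{j\beta}{\rho}+\omega^2\psi^2(3\xi+2r\zeta),\nonumber\\
(j^2-1)\zeta=\Lambda\beta-2\omega^2\rho\psi^3\xi .\label{eq:system}
\end{gather}
These forms are verified in Appendix~\ref{app:eqs}. The combination $\zeta/\psi$ also solves \Eq{eq:master}. This is the pairing of neighbouring multipoles mentioned above.

For each parity choose two solutions, $+$ and $-$, one regular at the horizon and one outgoing. Normalize them by the conserved Wronskians
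\begin{equation}\label{eq:W}
f(\Phi_+'\Phi_--\Phi_+\Phi_-')=1,\qquad \xi_+\beta_--\xi_-\beta_+=1 .
\end{equation}
Write their couplings as $\mathcal S=\mL\int dt\,e^{-i\omega t}q_\pm(t)$, omitting the constant value of the harmonic on the equator. Inside $q_\pm$ we replace $\omega$ by $-i\,d/dt$, and for $q_-$ we use the conjugate harmonic. The normalization computed in Appendix~\ref{app:eqs} then gives
\begin{equation}\label{eq:modesum}
\cF=\cF_{\rm low}+\sum_{|j|\ge2}(\cF^{\rm e}_j+\cF^{\rm o}_j),\qquad \cF^{\rm e}_j=-\frac{\rho}{j}\langle q_+q_-\rangle,\qquad \cF^{\rm o}_j=\frac{2\rho}{j-1}\langle q_+q_-\rangle .
\end{equation}
The brackets average over $\mu$. By the addition theorem, $\langle e^{i\mu\phi}\rangle$ equals $P_\ell(\cos\phi)$ for even parity and $2P_\ell'(\cos\phi)/L$ for odd parity. Hence
\begin{equation}\label{eq:moments}
\langle\mu^2\rangle_{\rm e}=\frac L2,\qquad \langle\mu^4\rangle_{\rm e}=\frac{L(3L-2)}{8},\qquad \langle\mu^2\rangle_{\rm o}=\frac{L-2}{4}.
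\end{equation}

\subsection{Slow Motion}

The low-frequency solutions are built from four polynomials in $x$,
\begin{align}\label{eq:polys}
\cA&=\frac{j+1}{(j-1)(2j-1)}+\frac xj+\frac{(j-1)x^2}{(j+1)(2j+1)},\qquad \cB=\frac1{2j+1}+\frac xj+\frac{x^2}{2j-1},\nonumber\\
\cC&=\frac{1}{(j+1)(2j+1)}+\frac{3x}{j(2j+1)}+\frac{3x^2}{j(2j-1)}+\frac{x^3}{(j-1)(2j-1)},\nonumber\\
\cD&=(j^2-1)\sum_{k=0}^6\frac{x^k\,[x^k]\cC^2}{2j+3-k} .
\end{align}
No denominator vanishes for $|j|\geq2$. The static odd solutions are $\Xi_+=\rho^{j+2}\cC$ and $\Xi_-=\rho^{1-j}\Lambda$. The static even solutions have $(\xi_+,\beta_+)=(\rho^j,0)$ and $(\xi_-,\beta_-)=(-\rho^{1-j}\cA,\rho^{-j})$. Their corrections in powers of $\omega^2$ are given in Appendix~\ref{app:velocity}.

We must check that these series satisfy the physical boundary conditions. In terms of the tortoise coordinate $r_*$, the potential in \Eq{eq:master} tends to $j(j+1)/r_*^2$ at infinity and to $j(j-1)/r_*^2$ at the horizon. At both ends the low-frequency waves are therefore Hankel functions. Matching their small-argument expansions shows that $\Phi_+$ is the horizon-regular solution for $j\ge2$ and the outgoing one for $j\le-2$, and conversely for $\Phi_-$. This holds up to the admixtures
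\begin{equation}
\Phi_+\to\Phi_++\OO(\omega^{2|j|-1})\,\Phi_-,\qquad \Phi_-\to\Phi_-+\OO(\omega^{2|j|+1})\,\Phi_+ .
\end{equation}
For odd parity $q_\pm=\OO(v)$. For even parity $q_+=\OO(v^2)$ and $q_-=\OO(1)$, while $\zeta_+$ carries an extra factor of $\omega^2$. In both cases the admixtures first enter $\cL$ at $\OO(v^5)$, through $|j|=2$. At that order they are odd in $\omega$ and so dissipative. The conservative Lagrangian is thus local through $\OO(v^4)$, with corrections of order $v^6\log v$.

Define
\begin{equation}\label{eq:defs}
y=j+\frac{2-x}{2\psi},\qquad \cG=\cD+9\cA\cB^2,\qquad \cH=\cA\cB,\qquad \cR=2\psi y\cB-\psi^3 .
\end{equation}
In Appendix~\ref{app:velocity} we show that the two parities combine into
\begin{equation}\label{eq:Fj}
\cF^{\rm e}_j+\cF^{\rm o}_j\simeq\frac32\,\Sigma\left(\frac1{2j+1}-\frac{x^2}{2j-1}\right)+\Sigma\,(\Sigma\,\mathcal X_j+\Theta\,\mathcal Y_j),
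\end{equation}
where
\begin{align}\label{eq:XY}
\mathcal X_j&=j\left(y^2\cG-9y\psi^2\cH+\tfrac94\psi^4\cA\right)-\frac{3\psi^2\cR}{j-1}+\psi^6\left(\frac1{2(j-1)}-\frac18\right),\nonumber\\
\mathcal Y_j&=\frac{j(j+1)}2\left[9\psi^2\cH-(2y-j)\cG\right]+\frac{6\psi^2\cR}{j-1}-3j\psi^3\cB\left(\frac{j+1}{j-1}+x\right)+\psi^6 .
\end{align}
The two parities separately tend to opposite constants as $|j|\to\infty$, and \Eq{eq:Fj} tends to zero. This is the expected cancellation of the singular field. It also means that a cutoff on $\ell$ may be replaced by a symmetric cutoff on $j$.

The sums are evaluated in Appendix~\ref{app:sums}. Adding \Eq{eq:low}, we obtain the 1SF Lagrangian,
\begin{equation}\label{eq:F}
\cF\simeq2\psi^3U-\frac{1+x^2}{2}\,\Sigma+\Sigma^2\left(\frac{Q_1}{8\psi^2}+2\psi^7\right)+\Sigma\Theta\left(\frac{Q_2}{2\psi}-2\psi^7-\frac{\psi^6}2\right),
\end{equation}
with
\begin{align}\label{eq:Q}
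Q_1={}&-1+2x+112x^2+1396x^3-254x^4+782x^5+312x^6+136x^7+23x^8\nonumber\\
&-3\pi^2x^2(3+44x-17x^2+14x^3),\nonumber\\
Q_2={}&4+12x-25x^2-407x^3-21x^4-25x^5-28x^6-4x^7\nonumber\\
&+\tfrac38\pi^2x^2(9+103x-11x^2-9x^3).
\end{align}

\subsection{Radial Action}

It remains to convert \Eq{eq:F} into $\delta P$. On the probe orbit $dt=\gamma\psi^3d\rho/p_\rho$, so \Eq{eq:Fokker} is equivalent to the shift $\delta P=x\gamma\psi^3\cF$. This shift is taken at fixed total energy, and
\begin{equation}
E=\mH+\mL\left(\sigma-\tfrac12\lambda v^2+\cdots\right).
\end{equation}
To use $\sigma$ as the variable we must therefore add $-\frac12v^2\partial_\ve\bar P$.

Next we substitute $U=p_\rho^2/(\gamma^2\psi^6)$ and $\Sigma=\bar P/(\gamma^2\psi^6)$. The remaining dependence on $p_\rho$ is $x\,p_\rho^2\,[2+\ve(3+2x-Q_2/\psi^7)]$. For any $W(x)$, the total derivative $(\rho Wp_\rho)'$ gives
\begin{equation}
x\,\partial_xW\,p_\rho^2\simeq W\left(\bar P-\tfrac12x\,\partial_x\bar P\right).
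\end{equation}
We can thus remove $p_\rho$ by choosing
\begin{align}
W&=-\sigma+2x+\ve(3x+x^2-Z),\nonumber\\
Z&=\int_0^x\frac{Q_2}{\psi^7}\,dx=\frac{x}{\psi^6}\Big[4+16x+13x^2-92x^3-41x^4-11x^5-4x^6\nonumber\\
&\hspace{11em}+\tfrac38\pi^2x^2(3+28x+9x^2)\Big].
\end{align}
The integration constant in $W$ only rescales $\rho$. We have fixed it so that $\mL^2P(0)$ is the squared centre-of-mass momentum. Collecting terms,
\begin{align}
\delta P={}&W\left(\bar P-\tfrac12x\,\partial_x\bar P\right)-\tfrac12v^2\partial_\ve\bar P-\ve x(1+x^2)\nonumber\\
&+\frac{\ve^2x}{2}\left[\psi(1+x^2)-4\psi^3+\frac{Q_1+4\psi Q_2}{\psi^5}\right].
\end{align}
Expanding in $\ve$ gives our main result,
\begin{align}\label{eq:main}
\delta P={}&-2\ve\left(2+3x+x^3+x^4\right)-\ve^2\left(6+10x+6x^2+9x^3\right)\nonumber\\
&+\frac{\ve^2x^4}{(1+x)^5}\bigg[24-834x+168x^2-94x^3-80x^4-25x^5-3x^6\nonumber\\
&\hspace{6em}-\frac{3\pi^2}{8}\left(11-209x+77x^2+9x^3\right)\bigg]+\OO(\ve^3\log\ve),
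\end{align}
where $x=G\mH/\rho$. No expansion in $G$ has been made. Inserting it in \Eq{eq:In} gives every 1SF coefficient through $\OO(v^3)$. The first few are
\begin{align}\label{eq:coeffs}
I_{1,2}&=\frac{3\pi}{2}v+\frac{3\pi}{8}v^3, & I_{1,3}&=\frac{27}{4}v+\frac{45}{16}v^3,\nonumber\\
I_{1,4}&=\frac{31\pi}{8}v+\Big(\frac{69\pi}{16}-\frac{33\pi^3}{128}\Big)v^3, & I_{1,5}&=\frac{1923}{80}v+\Big(\frac{429\pi^2}{32}-\frac{36989}{320}\Big)v^3,
\end{align}
up to terms of order $v^5\log v$.

The first three PM orders provide checks, since no PM data entered the derivation. At 1PM there must be no 1SF term. This requires $[x]\,\delta P=-\sigma[x]\bar P=-6\ve-10\ve^2+\cdots$, which holds. At 2PM the exchange symmetry requires $I_{1,2}=I_{0,2}=3\pi\sigma\ve/v$, which also holds. At 3PM, the two-loop result of Ref.~\cite{WG} with both charges extremal is
\begin{equation}
I_{1,3}=\frac{\ve^3(56\sigma^4+120\sigma^3+60\sigma^2-38\sigma-36)}{3v^5}-\frac{8\ve^2(2\sigma^2+2\sigma-1)}{v^2}\,\mathrm{arccosh}\,\sigma .
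\end{equation}
Its expansion is $\frac{27}{4}v+\frac{45}{16}v^3+\cdots$, in agreement with \Eq{eq:coeffs}. The $\pi^2$ terms of $Q_1$ and $Q_2$ begin at this order and cancel between the two, as they must. Finally, the vanishing of \Eq{eq:Fj} at large $j$ tests the radiative modes at all orders in $G$.

\section{Slowly Moving Binaries}\label{sec:consequences}

\subsection{The 4PM Angle and the Ferrell-Eardley Metric}

Let $M=\mH+\mL$ and $\nu=\mH\mL/M^2$. Equation~(\ref{eq:In}) gives $I_{0,4}=\frac{\pi}{8}(15v+10v^3+\cdots)$. The exchange symmetry then fixes the 4PM angle for arbitrary masses,
\begin{align}\label{eq:chi4}
\chi^{\rm 4PM}&=\frac{3E}{Mv}\Big(\frac{GM}{b}\Big)^4\big[I_{0,4}+\nu(I_{1,4}-3I_{0,4})\big]\nonumber\\
&=\frac{3\pi}{8}\Big(\frac{GM}{b}\Big)^4\left\{15-14\nu+v^2\Big[10+\Big(12-\frac{33\pi^2}{16}\Big)\nu-7\nu^2\Big]+\cdots\right\}.
\end{align}

The Ferrell-Eardley Lagrangian for the relative motion is~\cite{FE}
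\begin{equation}
\cL_{\rm FE}=\frac{\nu M}{2}\,\Sigma\left[\Big(1+\frac{GM}{\rho}\Big)^3-\frac{2\nu G^3M^3}{\rho^3}\right].
\end{equation}
It corresponds to $\delta P=-2\ve(2+3x+x^3)$. This is the $\OO(\ve)$ part of \Eq{eq:main} without its $x^4$ term. At first order in the mass ratio the whole difference is therefore
\begin{equation}\label{eq:diff}
\Delta\cL\simeq-\frac{G^4\mH^3\mL^2}{2\rho^4}\,\Sigma .
\end{equation}
The difference is physical, since it changes $15-12\nu$ into $15-14\nu$ in \Eq{eq:chi4}. It could not have been seen in the 3PM comparisons of Refs.~\cite{WG,Axion}. In our calculation the $x^4$ term comes from the piece $2\psi^3U$ of \Eq{eq:low}. That piece is fixed by the requirement that the heavy black hole keep its mass, charge and spin. This fits the observation of Ref.~\cite{Axion} that 4PM is the first order to depend on the conditions at the centres.

\subsection{Post-Newtonian Dynamics}

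In the counting of Ref.~\cite{WG}, the two terms in \Eq{eq:chi4} belong to the 4PN and 5PN angles. The first corrects the $G^4$ term of the 4PN angle given there. The second supplies the 5PN term that was left open. The 5PN angle also has a $G^5$ term, for which \Eq{eq:coeffs} gives
\begin{equation}
\chi^{\rm 5PM}=\Big(\frac{GM}{b}\Big)^5\left[\frac{3003}{80}-54\nu+\OO(\nu^2)\right]+\OO(v^2).
\end{equation}
The Ferrell-Eardley metric gives $-42\nu$ for the second term.

The $\OO(\nu^2)$ part of this coefficient is a 2SF effect, which our calculation does not determine. Ref.~\cite{WG} took it from the Ferrell-Eardley metric, and in view of \Eq{eq:diff} that value should not be assumed. With this one exception the conservative angle is now fixed through 5PN.

\subsection{Threshold for Capture}

Because \Eq{eq:main} is exact in $G$, it also applies in the strong field. An orbit has a turning point only if $J>J_c$, where $J_c^2=(G\mH\mL)^2\min_x(P/x^2)$. For the probe the minimum lies at $x=2-3\ve+\OO(\ve^2)$. Evaluating $\delta P/x^2$ there gives
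\begin{equation}
\frac{J_c^2}{(G\mH\mL)^2}=\frac{27}{2}\ve+\frac{81}{4}\ve^2-\lambda\left[16\,\ve+\Big(\frac{664}{9}-\frac{\pi^2}{6}\Big)\ve^2\right]+\OO(\ve^3,\ \lambda\ve^3\log\ve,\ \lambda^2\ve).
\end{equation}
This is the threshold of the conservative dynamics. Dissipation is not included.

\section{Conclusions}

We have obtained the conservative 1SF dynamics of like-charged extremal black holes through $\OO(v^4)$ in the Lagrangian, at all orders in $G$. The result, \Eq{eq:main}, agrees with the known radial action through 3PM and continues it to every higher order. It determines the 4PM angle for arbitrary masses through next-to-leading order in velocity, including the coefficient left open in Ref.~\cite{WG}. It also shows that the Ferrell-Eardley metric must be corrected at $\OO(G^4)$.

The calculation does not cover general charges, the full velocity dependence at 4PM, or 2SF effects. The first step beyond it would be the $\OO(v^6)$ Lagrangian. There tail terms should appear, both from infinity and from the throat of the heavy black hole. Equations~(\ref{eq:master}), (\ref{eq:system}) and (\ref{eq:modesum}) are exact in the frequency and can serve as the starting point.

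\appendix

\section{Linearized Equations and Normalization}\label{app:eqs}

\textit{Odd parity.} Take the metric perturbation in \Eq{eq:odd} together with $a_A=aX_A$. The field equations reduce to~\cite{Zerilli,Moncrief}
\begin{align}
(f\Phi')'+\frac{\omega^2}{f}\Phi&=\Big(\frac L{r^2}-\frac{6\mH}{r^3}+\frac{4\mH^2}{r^4}\Big)\Phi-\frac{4\mH}{r^3}a,\nonumber\\
(fa')'+\frac{\omega^2}{f}a&=\Big(\frac L{r^2}+\frac{4\mH^2}{r^4}\Big)a-\frac{(L-2)\mH}{r^3}\Phi .
\end{align}
For $a=\frac12(j-1)\Phi$ and $L=j(j+1)$, both become \Eq{eq:master}.

\textit{Even parity.} The Regge-Wheeler functions of \Eq{eq:even} are $H_0=H_2=H=2(\kappa+\psi k)/\psi$, $K=2\kappa/\psi$ and $H_1=\partial_t\mathsf h$, with $\mathsf h=4\psi w$. The form of $a_\mu$ solves the $t$ and $\rho$ Maxwell equations, provided $L\xi Y$ is the perturbation of the electric flux. The latter condition and the $t\rho$, $tA$, $\rho A$ and $\rho\rho$ Einstein equations give
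\begin{gather}
(f\xi')'+\frac{\omega^2\xi}{f}=\frac{L\xi-\mH K}{r^2},\qquad K'=\frac Hr-\Big(\frac2r-\frac1\rho\Big)K+\frac{L\mathsf h}{2r^2},\nonumber\\
(f\mathsf h)'=H+K-\frac{4\mH\xi}{r^2},\qquad \frac{(fH)'}{f}-K'=-\frac{4\mH\xi'}{r^2}-\frac{\omega^2\mathsf h}{f},\nonumber\\
\omega^2\Big(\frac Kf-\frac{\mathsf h}r\Big)+\frac{\mH(\rho K'+4f\xi')}{r^3}+\frac{K-fH+\frac12L(H-K)}{r^2}+\frac{2\mH(L\xi-\mH K)}{r^4}=0 .
\end{gather}
The other components follow from the Bianchi identity. In terms of $\hat s=(w+\xi)/\psi$ and $\beta=f(\kappa+\psi k+\xi')$, these equations are equivalent to
\begin{gather}
\rho\kappa'=k+Lw/\rho,\qquad w'=\kappa+\tfrac12\psi k-x\hat s/\rho,\qquad \rho k'=-2x\beta-2\omega^2\rho\psi^3w,\nonumber\\
\rho\psi\beta'=k-2x\beta+L\hat s/\rho-\omega^2\rho\psi^3(\psi\hat s+w),\nonumber\\
2x\beta+(\tfrac12L\psi-1)k+xL\hat s/\rho+\omega^2\rho\psi^3(r\kappa-2w)=0 .
\end{gather}
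Now substitute the last line of \Eq{eq:even}, for which $\hat s=-\rho\zeta$, and set $L=j(j-1)$. Each equation becomes an identity on using \Eq{eq:system} and its consequence
\begin{equation}\label{eq:zetaprime}
\rho\zeta'=-\tfrac12\left[(j+1)\zeta+\psi\beta\right].
\end{equation}
For $\ell\geq2$ the two roots $j=\ell+1$ and $j=-\ell$ supply all four solutions.

Eliminating $\beta$ from \Eq{eq:system} gives a factorized Schr\"odinger equation for $\zeta/\psi$ in the tortoise coordinate. Its zero mode is $\rho^{-j}\Lambda/\psi=\Xi_-/r$. The potential is therefore that of \Eq{eq:master}.

\textit{Normalization.} The symplectic product is independent of radius, so we evaluate it in the wave zone. There a mode with amplitude $\varphi$ carries an energy flux $\mathcal N(\partial_t\varphi)^2$, and the product is $\mathcal N$ times the Wronskian of $\varphi$.

For odd parity the gravitational flux is $L(L-2)(\partial_t\Phi)^2/16\pi$~\cite{MP}, and the electromagnetic flux is $L(\partial_ta)^2/4\pi$. For even parity the gravitational flux is $L(L-2)(\partial_t\Psi)^2/64\pi$, where $K\to\Psi'$~\cite{MP}. Equations~(\ref{eq:even}) and (\ref{eq:system}) give $\Psi\to-4\xi/(j+1)$, and the electromagnetic flux is $L(\partial_t\xi)^2/4\pi$. Adding the two kinds of flux,
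\begin{equation}
\mathcal N_\Phi=\frac{L(j-1)(2j+1)}{16\pi},\qquad \mathcal N_\xi=\frac{L(2j-1)}{4\pi(j+1)} .
\end{equation}
For the two roots $j$ of a given $L$, the gravitational and electromagnetic cross terms cancel. Different values of $j$ are therefore orthogonal.

By \Eq{eq:W}, $\xi_+'\xi_--\xi_+\xi_-'\to-(j+1)/(j-1)$ at infinity. The odd and even symplectic products are thus $\mathcal N_\Phi$ and $-j(2j-1)/4\pi$, for all $\omega$. The sum over $\mu$ supplies a factor $(2\ell+1)L/8\pi$ for odd parity and $(2\ell+1)/4\pi$ for even parity. Here $2\ell+1$ is $|2j+1|$ and $|2j-1|$ respectively. For $j<0$ the two solutions exchange roles, and the resulting sign removes the absolute values. Including the factor $\frac12$ in \Eq{eq:Fokker} gives \Eq{eq:modesum}.

\section{Expansion in the Velocity}\label{app:velocity}

Let $u=\dot\rho/\rho$, $\Omega=\dot\phi$, $T=\psi^3\Sigma$ and $T_r=\psi^3U$. In terms that are already of order $v^4$ we may use the leading equations of motion,
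\begin{equation}\label{eq:eom}
\dot u=\theta(u^2-\Omega^2),\qquad \dot\Omega=2\theta u\Omega,\qquad \theta=\frac{x-2}{2\psi}=j-y .
\end{equation}
We do not use them in the terms of order $v^2$. We also write $z=\psi^2/(2\cB)$.

\subsection{Odd Parity}

Inserting \Eq{eq:odd} into \Eq{eq:S} gives the coupling
\begin{equation}\label{eq:oddcoupling}
\Omega\,e^{i\mu\phi}\left[\frac{\gamma\rho\,\Xi'+\frac12(j-1)\Xi}{r}+\gamma\psi^3\dot\rho\,\partial_t\Xi\right].
\end{equation}
For the static solutions and $\gamma=1$, the bracket equals
\begin{equation}
s_+=\tfrac32\rho^{j+1}\cB,\qquad s_-=-\tfrac12(j^2-1)\rho^{-j}.
\end{equation}
Equation~(\ref{eq:modesum}) then gives
\begin{equation}\label{eq:Fo2}
\cF_j^{{\rm o}(2)}=-\tfrac32(j+1)\cB\,\Theta .
\end{equation}

By variation of constants, the $\OO(\omega^2)$ corrections to the solutions are
\begin{equation}
\delta\Xi_+=\omega^2(\Xi_-K_{++}-\Xi_+K_{+-}),\qquad \delta\Xi_-=\omega^2(\Xi_-K_{+-}-\Xi_+K_{--}),
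\end{equation}
where $K_{ab}'=\Xi_a\Xi_b/\rho^2$. In particular
\begin{equation}
K_{++}=\frac{\rho^{2j+3}\cD}{j^2-1},\qquad K_{--}=-(j^2-1)\rho^{1-2j}\cA .
\end{equation}
Up to a total derivative, $\omega^2$ places one time derivative on each of the two couplings. Set $a_\pm=\Omega s_\pm$. The terms in which a derivative acts on $K_{ab}$ add up to
\begin{equation}
\frac{\dot\rho}{\rho^2}(\Xi_+a_--\Xi_-a_+)(\Xi_+\dot a_-+\Xi_-\dot a_+).
\end{equation}
The Wronskian gives $\Xi_+s_--\Xi_-s_+=-\rho^2\psi^3$, so this cancels the contribution of the $\partial_t\Xi$ term in \Eq{eq:oddcoupling}. What remains at order $v^4$ is
\begin{align}
\langle q_+q_-\rangle^{(4)}\simeq{}&K_{++}\big(\dot a_-^2+\langle\mu^2\rangle\Omega^2a_-^2\big)-K_{--}\big(\dot a_+^2+\langle\mu^2\rangle\Omega^2a_+^2\big)\nonumber\\
&+\tfrac12T\Omega^2(\Xi_+'s_-+\Xi_-'s_+).
\end{align}
Equation~(\ref{eq:eom}) gives $\dot a_-=(j-2y)u\,a_-$ and $\dot a_+=(j-2y+2z)u\,a_+$. Therefore
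\begin{gather}\label{eq:Fo4}
\cF_j^{{\rm o}(4)}\simeq\cD\,\Pi_{\rm o}(y)+9\cA\cB^2\,\Pi_{\rm o}(y-z)+T\Theta\left[\tfrac12\psi^3-3(j+1+jx)\cB\right],\\
\Pi_{\rm o}(y)=\tfrac12(j+1)\,\Theta\left[(2y-j)^2U+\tfrac14(j+2)(j-1)\Theta\right].\nonumber
\end{gather}

\subsection{Even Parity}

Inserting \Eq{eq:even} into \Eq{eq:S} gives the coupling
\begin{equation}
e^{i\mu\phi}\left\{(1+\mathsf c)\beta-\frac{jf\mathsf a}{\rho}\,\xi-\mathsf e\,\zeta-V_r\,\partial_t\big[(4\gamma-1)\xi+4\gamma r\zeta\big]\right\},
\end{equation}
where
\begin{equation}
\mathsf a=\gamma(1+V^2)-1,\qquad \mathsf c=\gamma(1+V_r^2)-1,\qquad \mathsf e=2f\mathsf a+(j-1)\mathsf c/\psi .
\end{equation}
To the order needed, the solutions of \Eq{eq:system} are
\begin{align}
\xi_+&=\rho^j(1+\omega^2\alpha), & \beta_+&=\rho^j\big[\omega^2\beta_1+\omega^4(\beta_2+\alpha\beta_1)\big], & \zeta_+&=\rho^j\omega^2\zeta_1,\nonumber\\
\xi_-&=\rho^{-j}\xi_0, & \beta_-&=\rho^{-j}\big[1+\omega^2(\xi_0\beta_1-\alpha)\big], & \zeta_-&=\rho^{-j}\zeta_0 .
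\end{align}
The coefficient functions satisfy
\begin{gather}
\beta_1'+\frac{2j}{\rho}\beta_1=3\psi^2,\qquad \beta_2'+\frac{2j}{\rho}\beta_2=-(j^2-1)\zeta_1^2,\qquad \xi_0'-\frac{2j}{\rho}\xi_0=\Lambda\zeta_0,\nonumber\\
\alpha'=\Lambda\zeta_1,\qquad (j^2-1)\zeta_1=\Lambda\beta_1-2\rho\psi^3,\qquad (j^2-1)\zeta_0=\Lambda .\label{eq:rels}
\end{gather}
Hence $\beta_1=3\rho\cB$, $\zeta_1=-\rho\cC$, $\beta_2=-\rho^3\cD$ and $\xi_0=-\rho\cA$. We will not need $\alpha$ itself.

Remove the factor $\rho^je^{i\mu\phi}$ from $q_+$ and its inverse from $q_-$. Time derivatives then act on them as $D=d/dt+N$ and $\bar D=d/dt-N$, where $N=ju+i\mu\Omega$. Integration by parts reads $(DF_1)F_2\simeq-F_1\bar DF_2$. With $\mathsf s=rV_r$, define
\begin{equation}
O_\xi[F]=-\frac{3jT}{2r}F+3D(V_rF),\qquad O_\zeta[F]=-\mathsf eF+4D(\mathsf sF),
\end{equation}
and let $\bar O$ denote the same operators with $\bar D$ in place of $D$. Then $q_+=q+q_+^{(4)}$, and
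\begin{align}
q&=-D^2\beta_1+O_\xi[1],\nonumber\\
q_+^{(4)}&=D^4(\beta_2+\alpha\beta_1)-D^2\big(\mathsf c\beta_1+O_\xi[\alpha]+O_\zeta[\zeta_1]\big)-\frac{7jT^2}{8\rho}+2D(V^2V_r),\nonumber\\
q_-&=1+\mathsf c-\bar D^2(\xi_0\beta_1-\alpha)+\bar O_\xi[\xi_0]+\bar O_\zeta[\zeta_0].
\end{align}
From \Eq{eq:rels}, $D\beta_1=3V_r-N^*\beta_1$. It follows that $q\simeq|N|^2\beta_1-3jT/(2r)$, and so
\begin{equation}\label{eq:Fe2}
\cF_j^{{\rm e}(2)}\simeq\tfrac32\psi^2\Sigma-3\cB\left[jU+\tfrac12(j-1)\Theta\right].
\end{equation}
Adding \Eq{eq:Fo2} gives $\frac32\Sigma(\psi^2-2j\cB)$, which is the first term of \Eq{eq:Fj}.

At the next order we move $D^2$ onto the leading term of $q_-$, which produces $\mathsf n=\bar D^21=N^2-\dot N$. The Leibniz rule and \Eq{eq:rels} give
\begin{align}
D^2(\beta_2+\alpha\beta_1)-O_\xi[\alpha]&=\mathsf n^*\beta_2-\alpha q+2\Big(\frac d{dt}+2i\mu\Omega\Big)(\mathsf s\zeta_1),\nonumber\\
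-\bar D^2(\xi_0\beta_1-\alpha)+\bar O_\xi[\xi_0]&=\xi_0q^*+\alpha\mathsf n-2\Big(\frac d{dt}-2N\Big)(\mathsf s\zeta_0).
\end{align}
The terms with $\alpha$ cancel in $q_+q_-$. Dropping terms odd in $\mu$, we are left with
\begin{align}\label{eq:B4}
(q_+q_-)^{(4)}\simeq{}&|\mathsf n|^2\beta_2+|q|^2\xi_0+\mathsf n\Big\{\mathsf e\zeta_1-\mathsf c\beta_1-2\Big(\frac d{dt}+2ju\Big)(\mathsf s\zeta_1)\Big\}\nonumber\\
&+q\Big\{\mathsf c-\mathsf e\zeta_0+2\frac d{dt}(\mathsf s\zeta_0)\Big\}+\frac{jT}{\rho}\Big(2T_r-\frac78T\Big).
\end{align}
At leading order $\mathsf c=\psi(\frac12T+T_r)$ and $\dot{\mathsf s}=-\theta T$, so that $\mathsf e-2\dot{\mathsf s}=\frac12(j+1)T+(j-1)T_r$. The terms proportional to $T_r$ in both braces then vanish by \Eq{eq:zetaprime}. The first brace reduces to $T(\beta_1-\rho\psi^3)/(j-1)$ and the second to $-T/(j-1)$.

Next define $\mathsf K=j(u^2-\Omega^2)+2i\mu u\Omega$ and $\Upsilon=(j^2-\mu^2)\Omega^2$. Equation~(\ref{eq:eom}) gives $\dot N=\theta\mathsf K$, and hence
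\begin{equation}
\mathsf n=y\mathsf K+\Upsilon,\qquad q^*=-\beta_1\big[(y-z)\mathsf K+\Upsilon\big].
\end{equation}
Averaging \Eq{eq:B4} with \Eq{eq:moments} yields
\begin{align}\label{eq:Fe4}
\cF_j^{{\rm e}(4)}\simeq{}&\cD\,\Pi_{\rm e}(y)+9\cA\cB^2\,\Pi_{\rm e}(y-z)+\tfrac78T^2-2TT_r\nonumber\\
&-\frac{T}{j-1}\Big\{(6\cB-\psi^3)\big[y(U-\Theta)+\tfrac12(j+1)\Theta\big]-\tfrac32\psi^2(U-\Theta)\Big\},\\
\Pi_{\rm e}(y)={}&y^2\big[j\Sigma^2-2(j+1)U\Theta\big]+j(j+1)y\,\Theta(U-\Theta)+\tfrac18(j+1)(3j^2-j+2)\Theta^2 .\nonumber
\end{align}
The two parities combine through the identity
\begin{equation}
\Pi_{\rm e}(y)+\Pi_{\rm o}(y)=j\Sigma\left[y^2\Sigma-\tfrac12(j+1)(2y-j)\Theta\right].
\end{equation}
Adding Eqs.~(\ref{eq:Fo4}) and (\ref{eq:Fe4}) and setting $U=\Sigma-\Theta$ gives \Eq{eq:XY}.

\section{Multipole Sums}\label{app:sums}

Every function we need is rational in $j$, with poles only at $0,\pm\frac12,\pm1,\pm\frac32$. Define $\sS[F]$ as minus the sum of the residues of $\pi\cot(\pi j)F(j)$ at these seven points. If $F$ vanishes at infinity, contour integration shows that $\sS[F]$ is the symmetric sum of $F$ over $|j|\ge2$. This applies to \Eq{eq:Fj}. Since $\sS$ is linear, we can evaluate it term by term.

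The poles are at most cubic. If $F_{(p)}(j_0)$ is the coefficient of $(j-j_0)^p$ in the Laurent series of $F$, then
\begin{equation}\label{eq:res}
\sS[F]=\sum_{j_0=0,\pm1}\Big[\frac{\pi^2}{3}F_{(-2)}(j_0)-F_{(0)}(j_0)\Big]+\pi^2\sum_{j_0=\pm\frac12,\pm\frac32}F_{(-2)}(j_0).
\end{equation}

The coefficients $\cG_k=[x^k]\cG$ obey $\cG_{6-k}(j)=-\cG_k(-j)$, so four of them suffice:
\begin{align}
\cG_0={}&\frac{10j^2+24j+26}{(j^2-1)(4j^2-1)(2j+3)},\qquad \cG_1=\frac{6}{j(j+1)(2j+1)}+\frac{18(j+1)}{j(j-1)(4j^2-1)},\nonumber\\
\cG_2={}&\frac{9(j-1)(2j^2+2j+1)}{j^2(j+1)(2j+1)^3}+\frac{6(j-1)}{j(2j+1)^2(2j-1)}+\frac{18}{j^2(2j+1)}\nonumber\\
&+\frac{9(j+1)}{(j-1)(2j-1)}\Big(\frac1{j^2}+\frac2{4j^2-1}\Big),\nonumber\\
j\cG_3={}&\frac{18}{j^2}-\frac8{4j^2-1}+\frac{18(j+1)}{(j-1)(2j-1)^2}+\frac{18(j-1)}{(j+1)(2j+1)^2}.
\end{align}
Expanding \Eq{eq:defs} also gives
\begin{equation}
\cR=\frac1{2j+1}+\frac{2(j+1)x}{j(2j+1)}+\frac{(j+1)x^2}{j(2j-1)} .
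\end{equation}
Applying \Eq{eq:res}, we find
\begin{align}
\sS[j\cG]&=\tfrac83(1+x^6)+13(x+x^5)+(76-\tfrac92\pi^2)(x^2+x^4)+(\tfrac{748}3-21\pi^2)x^3,\nonumber\\
\sS[j^2\cG]&=\tfrac23(1-x^6)+7(x-x^5)-(12-\tfrac94\pi^2)(x^2-x^4),\nonumber\\
\sS[j^3\cG]&=\tfrac83(1+x^6)+x+x^5+(40-\tfrac92\pi^2)(x^2+x^4)+(\tfrac{178}3-\tfrac{27}4\pi^2)x^3,\nonumber\\
\sS[j\cH]&=\tfrac79(1-x^4)+\tfrac53(x-x^3),\nonumber\\
\sS[j^2\cH]&=\tfrac19(1+x^4)-\tfrac13(x+x^3)+(3-\tfrac38\pi^2)x^2,\nonumber\\
\sS[j\cA]&=1-3x+x^2,
\end{align}
and
\begin{gather}
\sS\Big[\frac{\cR}{j-1}\Big]=\tfrac{13}{18}+\tfrac{14}9x+x^2,\qquad \sS\Big[j\cB\Big(\frac{j+1}{j-1}+x\Big)\Big]=-\tfrac59-\tfrac43x-2x^2-\tfrac43x^3,\nonumber\\
\sS[1]=-3,\qquad \sS\Big[\frac1{j-1}\Big]=\frac32,\qquad \sS\Big[\frac1{2j\pm1}\Big]=\mp\frac13 .
\end{gather}
The last of these shows that the first term of \Eq{eq:Fj} sums to $-\frac12(1+x^2)\Sigma$. Substituting the others into \Eq{eq:XY}, with $y=j+(2-x)/(2\psi)$, gives
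\begin{equation}
\sS[\mathcal X_j]=\frac{Q_1}{8\psi^2},\qquad \sS[\mathcal Y_j]=\frac{Q_2}{2\psi},
\end{equation}
where $Q_1$ and $Q_2$ are the polynomials in \Eq{eq:Q}.

\end{document}
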